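\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}

\begin{document}
\title[Linear stability of Benney-Luke line solitary waves]
{A short proof of the asymptotic linear stability of Benney-Luke line solitary waves}
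\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizumachi and Shimabukuro proved that small line solitary waves of the
$2$-dimensional Benney-Luke equation with weak surface tension are linearly
stable in an exponentially weighted space, apart from a curve of resonant
modes. We give a short proof of their theorem, for a larger range of weights.
The resolvent equation is written as one ordinary differential equation of
fourth order, for which the KP-II limit is a regular perturbation. The limiting
equation is solved in closed form, and one lower bound for a symbol controls
all large values of the parameters. The proof needs neither Fourier cut-offs
nor a stability theorem for the KP-II equation. The same reduction gives the
resonant modes for every wave speed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper concerns the linearization of the Benney-Luke equation
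\begin{equation}
\label{eq:BL}
\pd_t^2\Phi-\Delta\Phi+a\Delta^2\Phi-b\Delta\pd_t^2\Phi
+(\pd_t\Phi)(\Delta\Phi)+\pd_t(|\nabla\Phi|^2)=0
\quad\text{on $\R\times\R^2$}
\end{equation}
about a line solitary wave. The unknown models the velocity potential of long
water waves of small amplitude \cite{BL}. We assume $0<a<b$ throughout. This is
the case of weak surface tension, in which the long wave limit of
\eqref{eq:BL} is the KP-II equation. For each $c>1$ there is a solution
$\Phi=\varphi_c(x-ct)$ with
$$\varphi_c'(z)=q_c(z)=\frac{c^2-1}{c}\sech^2\Bigl(\frac{\alpha_cz}{2}\Bigr)\,,
\qquad \alpha_c=\sqrt{\frac{c^2-1}{bc^2-a}}\,,$$
and its profile satisfies
\begin{equation}
\label{eq:qc}
(bc^2-a)q_c''-(c^2-1)q_c+\frac{3c}{2}q_c^2=0\,.
\end{equation}

These waves outrun all linear waves, so it is natural to measure perturbations
with an exponential weight, as Pego and Weinstein did for the KdV and Boussinesq
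equations \cite{PW94,PW97}. In one dimension, Mizumachi, Pego and Quintero
\cite{MPQ} proved the stability of small Benney-Luke solitary waves. They
reduced the eigenvalue problem to a family of Fredholm operators and showed
that it converges to the corresponding family for the KdV equation.

In two dimensions the spectrum contains a curve through $0$. For the KP-II
equation this curve is explicit \cite{APS,Bu}, and Mizumachi \cite{Miz} used the
Miura transformation to prove exponential decay of the remaining modes.
Mizumachi and Shimabukuro \cite{MS} transferred that result to small line
solitary waves of \eqref{eq:BL}, and went on to prove nonlinear stability in
\cite{MS2}. The KP-II approximation has since been applied to water waves and
the Euler-Poisson system by Rousset and Sun \cite{RS1,RS2}, and to
Fermi-Pasta-Ulam lattices by Yamazaki \cite{Ya}.

The proof in \cite{MS} diagonalizes the free operator and divides the frequency
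plane into four regions depending on the amplitude. It then compares the
spectral projections of the two equations, and inverts a $3\times3$ block
operator by means of the semigroup estimate of \cite{Miz}. We replace these
steps by three observations.
\begin{enumerate}
\item For a spectral parameter $\Lambda$ and a transverse frequency $\eta$, both
in the KP-II scaling, the resolvent equation is equivalent to a scalar equation
of fourth order. Its leading coefficient does not vanish in the small amplitude
limit. For bounded $(\Lambda,\eta)$ the limit is therefore a regular
perturbation in the operator norm.
\item For large $(\Lambda,\eta)$ a Neumann series converges, uniformly in the
amplitude. This follows from a single inequality that holds at all frequencies
(Lemma~\ref{lem:symbol}).
\item What remains is a compact set of parameters. There we only need to know
where the KP-II eigenvalues are, and an explicit solution shows this
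(Lemma~\ref{lem:KP}). Near the origin we solve one scalar equation for
$\eta^2$ by the implicit function theorem.
\end{enumerate}

Several ingredients are borrowed. The scalar equation appears in
\cite[Section~3.2]{MS}, where it serves to construct the resonant modes. The
factorization of the symbol and the elementary bounds on its factors are
adapted from \cite{MPQ} and \cite[Section~4]{MS}. The explicit solution is the
classical product of Jost functions, and its use to locate eigenvalues goes back
to \cite{APS,Bu}. We verify all of these directly. Apart from textbook
operator theory, we quote only the Gearhart-Pr\"uss theorem and one standard
fact on linear differential equations. Both are stated where they are used.

We close with some notation. Let $H^j_\alpha=\{u\mid e^{\alpha z}u\in H^j\}$ and
$L^2_\alpha=H^0_\alpha$, on $\R_z$ or on $\R^2_{z,y}$. The map
$u\mapsto\mF_z(e^{\alpha z}u)$, where $\mF_z$ is the Fourier transform in $z$,
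turns $\pd_z$ into multiplication by $i\xi-\alpha$. Fourier multipliers are
understood in this sense, and a multiplier and its symbol are denoted by the
same letter. We write $\mB(X)$ for the bounded operators on $X$, and
$f\lesssim g$ for $f\le Cg$. Adjoints refer to the pairing
$\la f,g\ra=\int_\R f\cdot\bar g\,dz$.

\section{Statement of the results}
\label{sec:statement}
Put $z=x-ct$, $r_c=-cq_c$, $A=1-a\Delta$ and $B=1-b\Delta$. Write \eqref{eq:BL}
as a system for $\Phi$ and $\Psi=\pd_t\Phi$, pass to the moving frame, and
linearize at $(\varphi_c,r_c)$. The resulting evolution is generated by
\begin{gather*}
\mL=\begin{pmatrix}c\pd_z&1\\B^{-1}A\Delta&c\pd_z\end{pmatrix}
-B^{-1}\begin{pmatrix}0&0\\v_{1,c}&v_{2,c}\end{pmatrix}\,,\\
v_{1,c}=2r_c'\pd_z+r_c\Delta\,,\qquad v_{2,c}=2q_c\pd_z+q_c'\,.
\end{gather*}
We consider $\mL$ with its maximal domain in
$X=H^1_\alpha(\R^2)\times L^2_\alpha(\R^2)$. Replacing $\pd_y$ by $i\eta$ gives an
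operator $\mL(\eta)$ in $H^1_\alpha(\R)\times L^2_\alpha(\R)$, which is even in
$\eta$.

The first result is \cite[Theorem~2.1]{MS}, with closed formulas for the
coefficients. Let $A_0=1-a\pd_z^2$ and $B_0=1-b\pd_z^2$, let a dot denote
$\pd_c$, and set
$$E=\int_\R q_c(A_0+c^2B_0)q_c\,dz\,,\qquad m=\int_\R q_c\,dz\,,\qquad
n=\int_\R\Bigl(cq_c-\frac{q_c^2}{2}\Bigr)\,dz\,.$$

\begin{theorem}
\label{thm:modes}
Let $c>1$, $\alpha\in(0,\alpha_c)$ and $k\in\N$. On some interval
$|\eta|\le\eta_0$ there are smooth maps $\lambda(\eta)\in\C$,
$\zeta(\eta)\in H^k_\alpha(\R)\times H^{k-1}_\alpha(\R)$ and
$\zeta^*(\eta)\in H^k_{-\alpha}(\R)\times H^{k-1}_{-\alpha}(\R)$, each of which
goes to its complex conjugate under $\eta\mapsto-\eta$, such that
\begin{gather*}
\mL(\eta)\zeta(\pm\eta)=\lambda(\pm\eta)\zeta(\pm\eta)\,,\qquad
\mL(\eta)^*\zeta^*(\pm\eta)=\lambda(\mp\eta)\zeta^*(\pm\eta)\,,\\
\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3)\,,\\
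\zeta(\eta)=\zeta_1+i\lambda_1\eta\zeta_2+O(\eta^2)\,,\qquad
\zeta^*(\eta)=\zeta_2^*-i\lambda_1\eta\zeta_1^*+O(\eta^2)\,.
\end{gather*}
Here
\begin{equation}
\label{eq:l1l2}
\lambda_1=\sqrt{\frac{cE}{\dot E}}>0\,,\qquad
\lambda_2=\frac{c^2\dot m\,n^2}{\dot E^2}\,\frac{d}{dc}\Bigl(\frac En\Bigr)>0\,,
\end{equation}
\begin{gather*}
\zeta_1=\begin{pmatrix}q_c\\r_c'\end{pmatrix}\,,\qquad
\zeta_2=\begin{pmatrix}\int_z^\infty\dot q_c\\-\dot r_c\end{pmatrix}\,,\\
\zeta_1^*=c\begin{pmatrix}-B_0\dot r_c-2q_c\dot q_c-q_c'\int_{-\infty}^z\dot q_c\\
B_0\int_{-\infty}^z\dot q_c\end{pmatrix}\,,\qquad
\zeta_2^*=\begin{pmatrix}A_0q_c'\\-B_0r_c\end{pmatrix}\,.
\end{gather*}
\end{theorem}

Suppose that $\lambda(\pm\eta)$ are isolated eigenvalues of $\mL(\eta)$ for
$|\eta|\le\eta_1$. Let $P(\eta)$ be the Riesz projection of $\mL(\eta)$ for the
set $\{\lambda(\eta),\lambda(-\eta)\}$ when $|\eta|\le\eta_1$, and let
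$P(\eta)=0$ otherwise. The projection onto the resonant modes and its
complement are
$$\mP(\eta_1)=\mF_y^{-1}P(\eta)\mF_y\,,\qquad\mQ(\eta_1)=I-\mP(\eta_1)\,.$$
Finally, let
$$\ha_0=(b-a)^{-1/2}\,,\qquad\gamma_1=\frac{4}{\sqrt3\,\ha_0}\,,\qquad
\lambda_{KP}(\eta)=\frac{i\eta}{\sqrt3}\sqrt{1+i\gamma_1\eta}\,.$$
The function $\Re\lambda_{KP}$ is even, vanishes at $0$, and is strictly
decreasing in $|\eta|$. The main theorem is the following.

\begin{theorem}
\label{thm:main}
Let $\ha\in(0,\ha_0)$, $c=\sqrt{1+\eps^2}$ and $\alpha=\ha\eps$. There are
positive constants $\eps_0$, $\eta_0$, $\hb$ and $C$ such that the following
holds for $\eps\in(0,\eps_0)$. There is a smooth function $\lambda_\eps$ on
$[-\eps^2\eta_0,\eps^2\eta_0]$ such that $\lambda_\eps(\pm\eta)$ are isolated
eigenvalues of $\mL(\eta)$ of total algebraic multiplicity two. The associated
projection $\mP(\eps^2\eta_0)$ is bounded on $X$ and commutes with $e^{t\mL}$, and
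\begin{gather}
\label{eq:spec}
\sigma(\mL)\setminus\{\lambda_\eps(\eta)\mid|\eta|\le\eps^2\eta_0\}
\subset\{\lambda\in\C\mid\Re\lambda\le-\hb\eps^3\}\,,\\
\label{eq:asymp}
|\eps^{-3}\lambda_\eps(\eps^2\eta)-\lambda_{KP}(\eta)|\le C\eps^2|\eta|
\quad\text{for $|\eta|\le\eta_0$,}\\
\label{eq:decay}
\|e^{t\mL}\mQ(\eps^2\eta_0)\|_{\mB(X)}\le Ke^{-\hb\eps^3t}
\quad\text{for $t\ge0$,}
\end{gather}
where $K=K(\eps)$ is independent of $t$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{MS}. That theorem assumes
$\ha<\ha_0/2$, and asserts that the left side of \eqref{eq:asymp} is
$O(\eta^3)$ in the limit $\eps\downarrow0$. Its constant $K$ also depends on
$\eps$. In \cite{MS} the projection is written in terms of eigenfunctions and
adjoint eigenfunctions. This is the same projection, since
$\lambda_\eps(\pm\eta)$ turn out to be simple for $\eta\ne0$. We do not revisit
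\cite[Corollary~2.2 and Theorem~2.3]{MS}, which assume spectral stability as a
hypothesis.
\end{remark}

\section{Resonant modes}
\label{sec:resonant}

\subsection{Reduction to a scalar equation}
\label{subsec:scalar}
Let $c=\sqrt{1+\eps^2}$ and $\alpha=\ha\eps$, and change variables by
$$\hat z=\eps z\,,\qquad\hat y=\eps^2y\,,\qquad\hat\Psi=\eps^{-1}\Psi\,,\qquad
\lambda=\eps^3\Lambda\,.$$
Then $q_c(z)=\eps^2\theta_\eps(\hat z)$, where
$\theta_\eps(\hat z)=c^{-1}\sech^2(\ha_\eps\hat z/2)$ and
$\ha_\eps=(bc^2-a)^{-1/2}$. Until Section~\ref{sec:all} we drop the hats on the
variables and write $\pd=\pd_z$. The symbol of $\pd$ is $\nu=i\xi-\ha$. With
$s=\eta^2$, put
\begin{gather*}
M=\eps^2s-\pd^2\,,\qquad A=1+a\eps^2M\,,\qquad B=1+b\eps^2M\,,\qquad
\tau=\eps^2\Lambda-c\pd\,,\\
v_1=c(\theta_\eps M-2\theta_\eps'\pd)\,,\qquad v_2=2\theta_\eps\pd+\theta_\eps'\,.
\end{gather*}
The operator $\mL(\eps^2\eta)$ becomes $\eps^3L(\eta)$, where $L=L_0+V$ and
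$$L_0=\eps^{-2}\begin{pmatrix}c\pd&1\\-B^{-1}AM&c\pd\end{pmatrix}\,,\qquad
V=-B^{-1}\begin{pmatrix}0&0\\v_1&v_2\end{pmatrix}\,.$$

Eliminating $u_2$, we find that $(\Lambda-L(\eta))u=f$ is equivalent to
\begin{equation}
\label{eq:scalar}
T_\eps(\Lambda,\eta^2)u_1=Bf_2+(B\tau+\eps^2v_2)f_1\,,\qquad
u_2=\tau u_1-\eps^2f_1\,.
\end{equation}
Here $T_\eps(\Lambda,s)=p+W$ with $p=\eps^{-2}(B\tau^2+AM)$ and $W=v_1+v_2\tau$.
Because $c^2-1=\eps^2$, the singular terms cancel:
\begin{align}
\label{eq:p}
p&=\pd^2-2c\Lambda\pd+s+\eps^2\Lambda^2+b\tau^2M+aM^2\,,\\
\label{eq:W}
W&=-3c\,\pd\theta_\eps\pd
+\eps^2\{cs\theta_\eps+\Lambda(\theta_\eps\pd+\pd\theta_\eps)\}\,.
\end{align}
Thus $T_\eps$ has order four and leading coefficient $-(bc^2-a)$. As a bounded
operator $H^{j+4}_{\ha}\to H^j_{\ha}$, it is a polynomial in $(\Lambda,s)\in\C^2$
with coefficients that are smooth in $\eps^2$, \emph{including at $\eps=0$}. The
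operator
$$T_0(\Lambda,s)=-(b-a)\pd^4+\pd^2-3\pd\theta_0\pd-2\Lambda\pd+s$$
gives the eigenvalue problem of the KP-II line soliton.

Unless stated otherwise, $T_\eps$ acts from $H^2_{\ha}$ to $H^{-2}_{\ha}$. We use
three consequences of \eqref{eq:scalar}--\eqref{eq:W}.
\begin{enumerate}
\item[(a)] Let $\eps>0$. If $u,f\in H^1_{\ha}\times L^2_{\ha}$, then the right side
of the first equation in \eqref{eq:scalar} lies in $H^{-2}_{\ha}$, so
$u\in H^2_{\ha}\times H^1_{\ha}$ by ellipticity. Hence $\Lambda-L(\eta)$ is
invertible whenever $T_\eps(\Lambda,\eta^2)$ is, with inverse given by
\eqref{eq:scalar}. A null vector $u_1$ of $T_\eps(\Lambda,\eta^2)$ gives the
eigenvector $(u_1,\tau u_1)$.
\item[(b)] The operator $W:H^{j+4}_{\ha}\to H^j_{\ha}$ is compact. So if the symbol
$p$ has no zero with $\xi\in\R$, then $T_\eps:H^{j+4}_{\ha}\to H^j_{\ha}$ is Fredholm
of index zero. Its kernel does not depend on $j$.
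\item[(c)] The symmetric bilinear form $[f,g]=\int_\R f(z)g(-z)\,dz$ is bounded on
$H^j_{\ha}\times H^{-j}_{\ha}$. Both $\pd$ and multiplication by an even function
are symmetric for this form, and therefore $[T_\eps f,g]=[f,T_\eps g]$.
\end{enumerate}

\subsection{The KP-II limit}
\label{subsec:KP}
For $\ha\in(0,\ha_0)$, let $\hb_0=\frac{\ha}{2}\{1-(b-a)\ha^2\}>0$.

\begin{lemma}
\label{lem:KP}
Let $\ha\in(0,\ha_0)$, $\eta\in\R$ and $\Re\Lambda>-\hb_0$. If
$\Lambda\notin\{\lambda_{KP}(\eta),\lambda_{KP}(-\eta)\}$, then
$T_0(\Lambda,\eta^2)$ is invertible. If $|\eta|$ is small, then
$T_0(\lambda_{KP}(\eta),\eta^2)$ has a nontrivial kernel.
\end{lemma}

\begin{proof}
Put $x=\ha_0z/2$, $\mu=16\Lambda/\ha_0$, $\kappa=\gamma_1\eta$ and
$\delta=2\ha/\ha_0\in(0,2)$, and let $Y=\tanh x$ and $S=Y'=\sech^2x$. Up to a
constant factor, $T_0$ becomes
$$N=\chi(\pd_x)+12\pd_xS\pd_x\,,\qquad\chi(\nu)=\nu^4-4\nu^2+\mu\nu-3\kappa^2\,.$$
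The weight becomes $e^{\delta x}$, and the hypothesis becomes
$\Re\mu>-\delta(4-\delta^2)$. On the line $\nu=i\xi-\delta$,
$$\Re\frac{\chi(\nu)}{\nu}
=\Re\mu+\delta\Bigl(4-\delta^2+3\xi^2+\frac{3\kappa^2}{|\nu|^2}\Bigr)>0\,.$$
By (b), $N$ is Fredholm of index zero. Moreover the number of roots of $\chi$
with $\Re\nu<-\delta$ does not depend on $(\mu,\kappa)$. At $\mu=\kappa=0$ the
roots are $0,0,\pm2$, so there is exactly one such root. From now on $\nu$
denotes this root.

We claim that
\begin{equation}
\label{eq:jost}
u_\nu=e^{\nu x}\Bigl\{(\nu-2Y)^2+\frac{\kappa^2}{\nu^2}\Bigr\}
\end{equation}
solves $Nu_\nu=0$. Using $\chi(\nu)=0$, $S'=-2YS$ and $S''=4S-6S^2$, we compute
\begin{align*}
\chi(\pd_x)(Ye^{\nu x})
&=\{\chi'(\nu)S+(6\nu^2-4)S'+4\nu S''+S'''\}e^{\nu x}\\
&=\{(\chi'(\nu)+16\nu)S+6\nu^2S'-24\nu S^2-12SS'\}e^{\nu x}\,,\\
12S\pd_x^2(Ye^{\nu x})&=\{-6\nu^2S'+24\nu S^2+12SS'\}e^{\nu x}\,.
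\end{align*}
Therefore $N\pd_x(Ye^{\nu x})=(\chi'(\nu)+16\nu)\pd_x(Se^{\nu x})$, while
$Ne^{\nu x}=12\nu\pd_x(Se^{\nu x})$. Eliminating $\mu$ by $\chi(\nu)=0$ gives
$\chi'(\nu)+16\nu=3\nu(\nu^2+4+\kappa^2/\nu^2)$, so that
$$3\nu u_\nu=(\chi'(\nu)+16\nu)e^{\nu x}-12\nu\pd_x(Ye^{\nu x})\,.$$
The claim follows.

Now recall a standard fact \cite[Lecture~4]{Co}. If a matrix $C(x)$ converges as
$x\to+\infty$ to a matrix without imaginary eigenvalues, then the solutions of
$y'=C(x)y$ that are bounded on $[0,\infty)$ form a space whose dimension is the
number of eigenvalues of the limit with negative real part. Applied to
$y=e^{\delta x}(u,u',u'',u''')$, this shows that every $u\in\ker N$ is a multiple
of $u_\nu$.

As $x\to-\infty$, the factor in braces in \eqref{eq:jost} tends to
$(\nu+2)^2+\kappa^2/\nu^2$. Since $\Re\nu<-\delta$, this limit must vanish if
$u_\nu\in L^2_\delta$. Then $\nu(\nu+2)=\pm i\kappa$, and $\Re\nu<0$ forces
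$\nu=-1-\sqrt{1\pm i\kappa}$. The equation $\chi(\nu)=0$ now reads
$$\mu=4\nu-\nu^3-3\nu(\nu+2)^2=-4\nu(\nu+1)(\nu+2)
=\pm4i\kappa\sqrt{1\pm i\kappa}\,,$$
that is, $\Lambda=\lambda_{KP}(\pm\eta)$. This proves the first assertion.

Conversely, for these values of $\nu$ and $\mu$ we have $\chi(\nu)=0$ and
$u_\nu=4e^{\nu x}(1+Y)(Y-1-\nu)$. This function lies in $H^2_\delta$ if
$|\Re\nu+2|<\min(\delta,2-\delta)$, which is true for small $\eta$.
\end{proof}

\subsection{The eigenvalues near the origin}
\label{subsec:origin}
In the next two lemmas we fix $\eps_*\ge0$ and $\ha\in(0,\ha_{\eps_*})$. We will
take $\eps_*=0$ for Theorem~\ref{thm:main} and $\eps_*>0$ for
Theorem~\ref{thm:modes}. The first lemma is the usual Lyapunov-Schmidt
reduction.

\begin{lemma}
\label{lem:LS}
Let $j\ge-2$. For $(\Lambda,s,\eps)$ near $(0,0,\eps_*)$, the map
\begin{equation}
\label{eq:border}
H^{j+4}_{\ha}\times\C\ni(u,d)\mapsto
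\bigl(T_\eps(\Lambda,s)u-d\theta_\eps,\,[u,\theta_\eps]\bigr)\in H^j_{\ha}\times\C
\end{equation}
is an isomorphism. Let $(U,D)$ be the preimage of
$(0,[\theta_\eps,\theta_\eps])$. Then $U$ and $D$ are analytic in $(\Lambda,s)$,
smooth in $\eps^2$, and real for real arguments. If $D=0$, then $T_\eps U=0$ and
$U\ne0$. If $D\ne0$, then $T_\eps$ is invertible and
\begin{equation}
\label{eq:inverse}
T_\eps^{-1}=G+D^{-1}F\,,
\end{equation}
where $G$ and $F$ are analytic in $(\Lambda,s)$ and $F$ has rank at most one. At
$\Lambda=s=0$,
\begin{equation}
\label{eq:D0}
D=\pd_\Lambda D=0\,,\qquad
\pd_sD=\frac{[\pd_sT_\eps\,\theta_\eps,\theta_\eps]}{[\theta_\eps,\theta_\eps]}\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $T_\eps(0,0)=\pd H_\eps\pd$ with
$H_\eps=1-\ha_\eps^{-2}\pd^2-3c\theta_\eps$. The symbol
$p=\nu^2(1-\ha_\eps^{-2}\nu^2)$ has no zero because $0<\ha<\ha_\eps$, so the index
is zero. By \eqref{eq:qc}, $H_\eps\theta_\eps'=0$, and any solution independent of
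$\theta_\eps'$ grows exponentially at $+\infty$. Since $\pd$ is invertible on the
weighted spaces, the kernel of $T_\eps(0,0)$ is $\C\theta_\eps$. By (c), its range
is $\{g\mid[g,\theta_\eps]=0\}$. As $[\theta_\eps,\theta_\eps]>0$, the map
\eqref{eq:border} is an isomorphism at $(0,0,\eps_*)$. Hence it is one nearby, and
its inverse is as regular in the parameters as the map itself.

Let $(Gg,\ell(g))$ be the preimage of $(g,0)$, and put $Fg=-\ell(g)U$. Since
$T_\eps U=D\theta_\eps$, the operator in \eqref{eq:inverse} is a right inverse of
$T_\eps$ when $D\ne0$. If $T_\eps u=0$, then $(u,0)$ is a multiple of $(U,D)$, so
$u=0$ when $D\ne0$.

At $\Lambda=s=0$ we have $(U,D)=(\theta_\eps,0)$. Differentiate
$T_\eps U=D\theta_\eps$ there and pair with $\theta_\eps$. This gives
\eqref{eq:D0}, because $\pd_\Lambda T_\eps(0,0)\theta_\eps$ is an odd function.
\end{proof}

\begin{lemma}
\label{lem:curve}
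Let $d_1=\pd_sD$ and $d_2=\frac12\pd_\Lambda^2D$ at $(0,0,\eps_*)$, and suppose
that $d_1d_2>0$. For every small $r>0$ there are $\eta_0>0$ and a function
$\Lambda_\eps(\eta)$, smooth in $(\eta,\eps^2)$ for $|\eta|\le\eta_0$ and $\eps$
near $\eps_*$, with the following properties. The zeros of
$D(\cdot,\eta^2,\eps)$ in $|\Lambda|\le r$ are exactly $\Lambda_\eps(\pm\eta)$, and
they are simple if $\eta\ne0$. Moreover
$$|\Lambda_\eps(\eta)|<r\,,\quad\Lambda_\eps(0)=0\,,\quad
\overline{\Lambda_\eps(\eta)}=\Lambda_\eps(-\eta)\,,\quad
\Lambda_{\eps_*}'(0)=i\sqrt{d_1/d_2}\,.$$
\end{lemma}

\begin{proof}
Since $d_1\ne0$, we can solve $D=0$ for $s$. By \eqref{eq:D0} the solution has the
form $s=-\Lambda^2g(\Lambda,\eps)$, and $g(0,\eps_*)=d_2/d_1>0$. Put
$\phi=\Lambda\sqrt g$. Near $(0,0,\eps_*)$, the function $D(\Lambda,\eta^2,\eps)$
is a nonvanishing multiple of
$$\eta^2+\phi^2=(\phi-i\eta)(\phi+i\eta)\,.$$
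The map $\phi(\cdot,\eps)$ is conformal on a fixed small disc, fixes $0$, and is
real on the real axis. Hence $\Lambda_\eps(\eta)=\phi(\cdot,\eps)^{-1}(i\eta)$ has
the stated properties.
\end{proof}

\begin{corollary}
\label{cor:curve}
Lemma~\ref{lem:curve} applies at $\eps_*=0$. If $\eta_0$ is small, then
$\Lambda_0=\lambda_{KP}$ and
$|\Lambda_\eps(\eta)-\lambda_{KP}(\eta)|\le C\eps^2|\eta|$ for $|\eta|\le\eta_0$.
\end{corollary}

\begin{proof}
Since $\pd_sT_0=1$, we have $d_1=1$. By Lemma~\ref{lem:KP},
$D(\lambda_{KP}(\eta),\eta^2,0)=0$ for small $\eta$, and the terms of order
$\eta^2$ give $d_2=3$. Thus $\lambda_{KP}(\eta)$ is one of $\Lambda_0(\pm\eta)$, and
the derivative at $0$ selects the plus sign. The smooth function
$\Lambda_\eps(\eta)-\lambda_{KP}(\eta)$ of $(\eta,\eps^2)$ vanishes when $\eps=0$ and
when $\eta=0$, which gives the estimate.
\end{proof}

\section{Estimates for the free operator}
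\label{sec:free}
Fix $\ha\in(0,\ha_0)$, and let $\Omega=\{\Lambda\in\C\mid\Re\Lambda\ge-\hb_0/2\}$.
In this section $\eps>0$ is small, and implicit constants depend only on $a$,
$b$ and $\ha$. Put
$$\rho=(\xi^2+\ha^2+\eps^2\eta^2)^{1/2}\,,\qquad\omega^2=\frac{AM}{B}\,.$$
The choice of the square root $\omega$ plays no role. Let $X_\eta$ be the space
$H^1_{\ha}(\R)\times L^2_{\ha}(\R)$ with the norm
$$\|u\|_{X_\eta}^2=\|\rho u_1\|_{L^2_{\ha}}^2+\|u_2\|_{L^2_{\ha}}^2\,.$$
For fixed $\eps$, the scaling and $\mF_y$ identify $X$ with the direct integral of
the spaces $X_\eta$, up to an equivalent norm. They identify $\mL$ with the
direct integral of the operators $\eps^3L(\eta)$.

\begin{lemma}
\label{lem:symbol}
For $\Lambda\in\Omega$ and $(\xi,\eta)\in\R^2$,
$$|p|\gtrsim(\rho+|\tau|)\Bigl(\rho^2+\frac{\eta^2}{\rho^2}\Bigr)\,.$$
\end{lemma}

\begin{proof}
We have $p=\eps^{-2}B(\tau+i\omega)(\tau-i\omega)$. We bound the smaller of the
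last two factors by its real part, and the larger by $\rho+|\tau|$.

The symbol $M=\eps^2\eta^2-\nu^2$ satisfies
$$\Re M=\rho^2-2\ha^2\,,\qquad|M|^2=\rho^4-4\ha^2\eps^2\eta^2\,.$$
Hence $|M|\le\rho^2-2\ha^2\eps^2\eta^2/\rho^2$, and
\begin{equation}
\label{eq:sqrtM}
(\Im\sqrt M)^2=\frac{|M|-\Re M}{2}
\le\ha^2\Bigl(1-\frac{\eps^2\eta^2}{\rho^2}\Bigr)\,.
\end{equation}
Both $\Re A$ and $\Re B$ are at least $1-b\eps^2\ha^2\ge1/2$. From
$\frac AB=\frac ab+\frac{b-a}{bB}$ we get
\begin{equation}
\label{eq:AB}
\frac ab\le\Bigl|\frac AB\Bigr|\le\frac ab+\frac{b-a}{b\,\Re B}
=1-\eps^2\frac{(b-a)\Re M}{\Re B}\,.
\end{equation}

If $M\ne0$ and $\Im M\ge0$, then $0\le\arg A\le\arg B\le\arg M\le\pi$, and so
$0\le\arg\omega^2\le\arg M$. Since $(\Im\sqrt w)^2=|w|\sin^2(\frac12\arg w)$, it
follows that $(\Im\omega)^2\le|A/B|(\Im\sqrt M)^2$. By conjugation this holds for
every $M$. Now \eqref{eq:sqrtM}, \eqref{eq:AB} and the inequality of arithmetic and
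geometric means give
\begin{equation}
\label{eq:imomega}
|\Im\omega|\le\ha-\frac{\ha\eps^2}{2}
\Bigl\{\frac{(b-a)(\rho^2-2\ha^2)}{\Re B}+\frac{\eta^2}{\rho^2}\Bigr\}\,.
\end{equation}
Since $\Re\tau=\eps^2\Re\Lambda+c\ha$ and $c-1=\eps^2/(c+1)$, we obtain
$$\frac{\Re(\tau\pm i\omega)}{\eps^2}\ge
\Re\Lambda+\Bigl\{\frac{\ha}{c+1}-\frac{(b-a)\ha^3}{2(1-b\eps^2\ha^2)}\Bigr\}
+\frac{\ha}{2}\Bigl\{\frac{(b-a)(\rho^2-\ha^2)}{|B|}+\frac{\eta^2}{\rho^2}\Bigr\}\,.$$
The first expression in braces tends to $\hb_0$ as $\eps\to0$. As
$\Re\Lambda\ge-\hb_0/2$, $\rho\ge\ha$ and $|B|\ge1/2$, it follows that
$$\eps^{-2}|B|\min_\pm|\tau\pm i\omega|\gtrsim\rho^2+\frac{\eta^2}{\rho^2}\,.$$

On the other hand, $|\tau|\ge\Re\tau\ge\ha/2$, and
$|\omega|^2\ge\frac ab(\rho^2-2\ha^2)$ by \eqref{eq:AB}. Thus
$$\max_\pm|\tau\pm i\omega|\ge\max(|\tau|,|\omega|)\gtrsim\rho+|\tau|\,.$$
The product of the last two estimates is the assertion.
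\end{proof}

\begin{lemma}
\label{lem:large}
There is $R>0$, independent of $\eps$, such that $\Lambda-L(\eta)$ is invertible
and
$$\|(\Lambda-L(\eta))^{-1}\|_{\mB(X_\eta)}\lesssim1$$
for all $(\Lambda,\eta)\in\Omega\times\R$ with $|\Lambda|+|\eta|\ge R$.
\end{lemma}

\begin{proof}
The free resolvent is the multiplier
$$\mR_0=(\Lambda-L_0)^{-1}
=\frac Bp\begin{pmatrix}\tau&1\\-\omega^2&\tau\end{pmatrix}\,.$$
By \eqref{eq:AB}, $|\omega|\lesssim\rho$. So at each frequency, $u=\mR_0f$ satisfies
\begin{equation}
\label{eq:R0}
\rho|u_1|+|u_2|\lesssim\frac{|B|(\rho+|\tau|)}{|p|}\,(\rho|f_1|+|f_2|)\,.
\end{equation}
Since $|B|\lesssim\rho^2$, Lemma~\ref{lem:symbol} gives
$\|\mR_0\|_{\mB(X_\eta)}\lesssim1$.

To estimate $V$, write
$$v_1u_1+v_2u_2=\theta_\eps(cMu_1+2\pd u_2)+\theta_\eps'(u_2-2c\pd u_1)\,.$$
For $\theta=\theta_\eps$ and $\theta=\theta_\eps'$, the operator
$$B^{-1}\theta B=\theta+b\eps^2B^{-1}(2\pd\theta'-\theta'')$$
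is bounded on $L^2_{\ha}$ uniformly in $\eps$ and $\eta$, because
$|B|\ge\frac12+b\eps^2\xi^2$. With $|M|\le\rho^2$ and $\ha\le|\nu|\le\rho$, this gives
\begin{equation}
\label{eq:V}
\|Vu\|_{X_\eta}\lesssim\|\rho B^{-1}u\|_{X_\eta}\,.
\end{equation}
By \eqref{eq:R0} and \eqref{eq:V},
$$\|V\mR_0\|_{\mB(X_\eta)}\lesssim\sup_{\xi\in\R}J\,,\qquad
J=\frac{\rho(\rho+|\tau|)}{|p|}\,.$$

We claim that $J\to0$ as $|\Lambda|+|\eta|\to\infty$, uniformly in $\xi$ and
$\eps$. Lemma~\ref{lem:symbol} gives
$$J\lesssim\frac{\rho^3}{\rho^4+\eta^2}\le(\xi^4+\eta^2)^{-1/4}\,,$$
so it suffices to let $|\Lambda|\to\infty$ with $(\xi,\eta)$ in a bounded set. On
such a set $p|_{\Lambda=0}$ is bounded uniformly in $\eps$ by \eqref{eq:p}, and
$$p=\Lambda B(\tau-c\nu)+p|_{\Lambda=0}\,,\qquad
|\tau-c\nu|\ge\Re(\tau-c\nu)\ge\ha\,.$$
Hence $|p|\ge\frac14|\Lambda||\tau-c\nu|$ for large $|\Lambda|$, while
$\rho(\rho+|\tau|)=O(|\tau-c\nu|)$. Thus $J=O(|\Lambda|^{-1})$ there, and the claim
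follows.

Choose $R$ so that $\|V\mR_0\|_{\mB(X_\eta)}\le1/2$ for $|\Lambda|+|\eta|\ge R$. Then
$\mR_0(I-V\mR_0)^{-1}$ is the required inverse.
\end{proof}

\begin{remark}
These estimates also show that $\mL$ generates a $C_0$-group on $X$. The symbol
of $e^{\eps^2tL_0}$ is
$$e^{ct\nu}\begin{pmatrix}\cos t\omega&\omega^{-1}\sin t\omega\\
-\omega\sin t\omega&\cos t\omega\end{pmatrix}\,.$$
It is bounded on $X_\eta$, uniformly in $\eta$ and locally uniformly in $t$, by
\eqref{eq:imomega} and $|\omega|\lesssim\rho\lesssim1+|\omega|$. For fixed $\eps$, the
perturbation $V$ is bounded uniformly in $\eta$ by \eqref{eq:V}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
Take $r<\hb_0/2$, $\eta_0$ and $\Lambda_\eps$ from Lemma~\ref{lem:curve} and
Corollary~\ref{cor:curve}, and take $R$ from Lemma~\ref{lem:large}. Put
$\lambda_\eps(\eta)=\eps^3\Lambda_\eps(\eps^{-2}\eta)$. Then \eqref{eq:asymp} holds by
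Corollary~\ref{cor:curve}. Choose $\hb$ with
$$0<\hb<\min\{\hb_0/2,\,-\Re\lambda_{KP}(\eta_0)\}\,,$$
and define
$$\Sigma=\{(\Lambda,\eta)\in\C\times\R\mid\Re\Lambda\ge-\hb\}
\setminus\{(\Lambda,\eta)\mid|\Lambda|<r,\ |\eta|<\eta_0\}\,.$$

\subsection{The spectrum}
The set $\Sigma$ is closed and contains no point $(\lambda_{KP}(\pm\eta),\eta)$.
Indeed, $|\lambda_{KP}(\eta)|<r$ if $|\eta|<\eta_0$, and
$\Re\lambda_{KP}(\eta)<-\hb$ otherwise. By Lemma~\ref{lem:KP},
$T_0(\Lambda,\eta^2)$ is invertible on the compact set
$\Sigma\cap\{|\Lambda|+|\eta|\le R\}$, and its inverse is bounded there by
continuity. On the same set $T_\eps-T_0=O(\eps^2)$ in norm. Hence $T_\eps$ is
invertible on this set for all small $\eps$.

Fix such an $\eps$, and write $\mR(\Lambda,\eta)=(\Lambda-L(\eta))^{-1}$. Using
\eqref{eq:scalar} on the compact set and Lemma~\ref{lem:large} outside it, we
obtain
\begin{equation}
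\label{eq:bound}
\sup_{(\Lambda,\eta)\in\Sigma}\|\mR(\Lambda,\eta)\|_{\mB(X_\eta)}<\infty\,.
\end{equation}
For $|\Lambda|\le r$ and $|\eta|\le\eta_0$, Lemmas~\ref{lem:LS} and \ref{lem:curve}
show that $\mR(\Lambda,\eta)$ exists and is continuous except at
$\Lambda=\Lambda_\eps(\pm\eta)$, and that these two points are eigenvalues.

Suppose that $\Re\Lambda\ge-\hb$ and that $\Lambda$ is not on the curve
$\Lambda_\eps([-\eta_0,\eta_0])$. Then $\mR(\Lambda,\eta)$ exists for every
$\eta\in\R$ and is bounded uniformly in $\eta$. Thus
$\eps^3\Lambda\notin\sigma(\mL)$, which proves \eqref{eq:spec}.

\subsection{The projection and the decay estimate}
In the scaled variables the Riesz projection is
$$P(\eta)=\frac{1}{2\pi i}\oint_{|\Lambda|=r}\mR(\Lambda,\eta)\,d\Lambda
\quad\text{for $|\eta|\le\eta_0$,}$$
and $P(\eta)=0$ for $|\eta|>\eta_0$. It is continuous on $[-\eta_0,\eta_0]$ and
commutes with $L(\eta)$. So $\mP(\eps^2\eta_0)$ is a bounded projection that
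commutes with the resolvent of $\mL$, and hence with $e^{t\mL}$.

If $0<|\eta|\le\eta_0$, the two zeros of $D$ are simple. By \eqref{eq:scalar} and
\eqref{eq:inverse}, $\mR(\cdot,\eta)$ has a simple pole with a residue of rank one
at each of them. Thus $P(\eta)$ has rank two, and by continuity so has $P(0)$.

For $|\eta|\le\eta_0$, the function $\mR(\Lambda,\eta)(I-P(\eta))$ extends
analytically to the disc $|\Lambda|\le r$, where it gives the resolvent of
$L(\eta)$ restricted to $\ker P(\eta)$. By the maximum principle it is bounded
there by its supremum over the compact set $\{|\Lambda|=r,\ |\eta|\le\eta_0\}$.
Together with \eqref{eq:bound}, this shows that the restriction of $\mL$ to the
Hilbert space $\mQ(\eps^2\eta_0)X$ has a uniformly bounded resolvent on
$\Re\lambda\ge-\hb\eps^3$.

The Gearhart-Pr\"uss theorem \cite{Ge,Pr} states that a $C_0$-semigroup on a
Hilbert space is $O(e^{-\beta t})$ in norm if the resolvent of its generator
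exists and is uniformly bounded on $\Re\lambda\ge-\beta$. This gives
\eqref{eq:decay} and proves Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem~\ref{thm:modes}}
\label{sec:all}
Here $c>1$ is fixed, so we return to the original variables and write $q=q_c$.
Now $M=s-\pd^2$, $A=1+aM$ and $B=1+bM$. The equation $(\lambda-\mL(\eta))u=f$ becomes
\begin{gather}
\label{eq:scalar2}
T(\lambda,\eta^2)u_1=Bf_2+\{B(\lambda-c\pd)+v_{2,c}\}f_1\,,\qquad
u_2=(\lambda-c\pd)u_1-f_1\,,\\
\notag
T(\lambda,s)=B(\lambda-c\pd)^2+AM-3c\,\pd q\pd+csq+\lambda(2q\pd+q')\,.
\end{gather}
The operator $T$ is a rescaling of $T_{\eps_*}$ with $\eps_*=\sqrt{c^2-1}$, and
$\alpha<\alpha_c$ means $\ha<\ha_{\eps_*}$. So Lemmas~\ref{lem:LS} and
\ref{lem:curve} apply to $T$, with $q$ in place of $\theta_\eps$. We take $j=k$ in
Lemma~\ref{lem:LS}.

\subsection{Expansion of the reduced equation}
Let $\varrho=|\lambda|^2+|s|$. Then
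\begin{gather*}
T=\pd H\pd+\lambda T_\lambda+sT_s+\lambda^2B_0-2bc\lambda s\pd+O(\varrho^2)\,,\\
H=c^2B_0-A_0-3cq\,,\quad T_\lambda=-2cB_0\pd+2q\pd+q'\,,\quad
T_s=A_0+(bc^2-a)\pd^2+cq\,.
\end{gather*}
Equation \eqref{eq:qc} reads $(c^2B_0-A_0)q=\frac{3c}{2}q^2$. Differentiating it in
$c$, we find that $w=\int_z^\infty\dot q$ satisfies
\begin{equation}
\label{eq:w}
-\pd H\pd w=T_\lambda q=\pd\Bigl(\frac32q^2-2cB_0q\Bigr)
=-\frac1c\,\pd(A_0+c^2B_0)q\,.
\end{equation}
Hence $\psi=q+\lambda w$ satisfies $T\psi=O(\varrho)$.

Put $h=[\psi,q]/[q,q]=1+O(\lambda)$ and $e=\psi-hU$. The isomorphism
\eqref{eq:border} maps $(e,-hD)$ to $(T\psi,0)$. Therefore $e=O(\varrho)$ and
$[e,q]=0$. By the symmetry of $T$ and $TU=Dq$,
$$h^2[q,q]\,D=[T\psi,\psi]-[Te,e]
=d_{20}\lambda^2+d_{01}s+d_{30}\lambda^3+d_{11}\lambda s+O(\varrho^2)\,,$$
where, by \eqref{eq:w} and $[q',q]=0$,
\begin{alignat*}{2}
d_{20}&=[B_0q,q]+[T_\lambda q,w]\,,&\qquad d_{01}&=[T_sq,q]\,,\\
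d_{30}&=2[B_0q,w]+[T_\lambda w,w]\,,&\qquad d_{11}&=2[T_sq,w]\,.
\end{alignat*}

The explicit form of $q$ gives $m=4\sqrt{(1-c^{-2})(bc^2-a)}$ and
$$\int q^2=\frac{2(c^2-1)}{3c}\,m\,,\qquad
\int(q')^2=\frac{\alpha_c^2}{5}\int q^2\,,\qquad
\int q^3=\frac{4(c^2-1)}{5c}\int q^2\,.$$
It follows that
\begin{equation}
\label{eq:En}
n=\frac{2c^2+1}{3c}\,m\,,\qquad
\frac En=\frac45\cdot\frac{c^2-1}{2c^2+1}\,(3c^2+2+a\alpha_c^2)\,.
\end{equation}
Since $w(z)+w(-z)=\dot m$, we have $2[f,w]=\dot m\int f$ for every even integrable
$f$. Also $[q'w,w]=0$ by parity, and $T_\lambda w=2cB_0\dot q-2q\dot q+q'w$. Using
these facts and \eqref{eq:w}, we get
\begin{align*}
d_{20}&=\int\Bigl\{qB_0q+\frac1c\,\dot q\,(A_0+c^2B_0)q\Bigr\}=\frac{\dot E}{2c}\,,\\
d_{01}&=\int\{qA_0q-(bc^2-a)(q')^2+cq^3\}
=\frac{3c^2+2+a\alpha_c^2}{5}\int q^2=\frac E2\,,\\
d_{30}&=\dot m\int(q+c\dot q-q\dot q)=\dot m\dot n\,,\qquad
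d_{11}=\dot m\int(q+cq^2)=c\,\dot m\,n\,.
\end{align*}

\subsection{Eigenvalues and eigenfunctions}
Because $b>a$, the functions $m$ and $\alpha_c$ have positive derivatives in $c$.
By \eqref{eq:En}, so do $n$ and $E/n$, and therefore so does $E$. Thus
$d_{20}d_{01}>0$, and Lemma~\ref{lem:curve} provides
$\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3)$ with $\lambda_1>0$. The terms
of order $\eta^2$ and $\eta^3$ in $D(\lambda(\eta),\eta^2)=0$ give
$$\lambda_1^2=\frac{d_{01}}{d_{20}}=\frac{cE}{\dot E}\,,\qquad
\lambda_2=\frac{d_{11}-\lambda_1^2d_{30}}{2d_{20}}
=\frac{c^2\dot m\,(n\dot E-E\dot n)}{\dot E^2}>0\,.$$
This is \eqref{eq:l1l2}.

Evaluate $u=hU$ at $(\lambda,s)=(\lambda(\eta),\eta^2)$, and let
$v(z)=\overline{u(-z)}$. Then $Tu=0$, and
$$u=q+i\lambda_1\eta\int_z^\infty\dot q+O(\eta^2)\,,\qquad
v=q-i\lambda_1\eta\int_{-\infty}^z\dot q+O(\eta^2)$$
in $H^{k+4}_\alpha$ and $H^{k+4}_{-\alpha}$, respectively. Define
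$$\zeta=\begin{pmatrix}u\\(\lambda-c\pd)u\end{pmatrix}\,,\qquad
\zeta^*=c\begin{pmatrix}\{B(\bar\lambda+c\pd)-v_{2,c}\}v\\Bv\end{pmatrix}\,.$$
By \eqref{eq:scalar2}, $\mL(\eta)\zeta=\lambda\zeta$. Since $v_{2,c}^*=-v_{2,c}$, the
same equation shows that
$$\la(\lambda-\mL(\eta))g,\zeta^*\ra=c[Tg_1,u]=c[g_1,Tu]=0$$
for every $g$ in the domain. Hence $\mL(\eta)^*\zeta^*=\bar\lambda\zeta^*$.

The expansions of $\zeta$ and $\zeta^*$ follow from those of $u$ and $v$, using
$c^2B_0q'-3cqq'=A_0q'$ and $\dot r_c=-q-c\dot q$. Smoothness and the symmetry
under $\eta\mapsto-\eta$ follow from Lemmas~\ref{lem:LS} and \ref{lem:curve}. This
proves Theorem~\ref{thm:modes}.
\qed

\begin{remark}
The formula for $\lambda_1$ is of the kind predicted by the geometrical optics of
solitons \cite{OS}. For a formal long wave expansion of the transverse stability
problem for water waves, see \cite{KT}.
\end{remark}

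\end{document}
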